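\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Remez Inequality for Sums of Sinusoids\\ with Arbitrary Frequencies and Arbitrary Missing Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spectrally sparse signal is a sum of a few complex sinusoids. When part of the record of such a signal is lost, one would like to know how large the signal can be on the lost part. For algebraic polynomials, the Remez inequality answers this question: erasing a fraction $s$ of an interval can hide growth by a factor $\exp(\Theta(n\sqrt s))$, where $n$ is the degree. For sums of $n$ sinusoids, the standard substitute is the Tur\'an--Nazarov inequality, whose constant stays exponential in $n$ however small $s$ is. In this paper, we prove the bound $\exp(O(n\sqrt s+ns\log n+\log^2n))$ for arbitrary real frequencies and an arbitrary measurable erased set. No separation or bandwidth condition is needed. It follows that the best constant is $\exp(\Theta(n\sqrt s))$, as it is for polynomials, whenever $n^{-2}\log^4n\le s\le 1/\log^2n$. This rate was previously known when the observed set is an interval. For larger $s$, the exponent is determined only up to a factor $\sqrt{\log n}$.
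\end{abstract}

\section{Introduction}
\label{intr}

Sums of a small number of sinusoids are a basic model in spectral estimation, array processing, and the study of vibrating systems. Their frequencies are continuous parameters, which may be very close together or very far apart. Algorithms that handle all such signals rely on inequalities that depend only on the number of terms \cite{ckps,cp}. The most basic of these bound a signal on a whole time window by its values on the part of the window that was observed.

Suppose that $p$ is a sum of $n$ sinusoids and that $|p|\le1$ on $[0,1]$ outside a set of measure $s$. The Tur\'an--Nazarov inequality \cite{turan,naz93} gives $|p|\le(A/(1-s))^{n-1}$ on $[0,1]$, where $A>1$ is a numerical constant. This has the correct form when little of the signal is observed. However, it says almost the same thing when half of the data are missing as when a fraction $1/n$ is missing. Polynomials, which arise when the frequencies collide, behave much better: by the Remez inequality \cite{remez}, they grow by at most $\exp(O(n\sqrt s))$.

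Zhang \cite{zhang} recently showed that sums of sinusoids obey the polynomial rate, up to constants in the exponent and a power of $n$, outside an \emph{interval} of observation. A general erased set presents a new difficulty. Since the frequencies are unbounded, the signal may have narrow peaks throughout the window, and the observed set need not contain any interval of useful length.

In this paper, we establish the polynomial rate for all measurable erased sets with $n^{-2}\log^4n\le s\le1/\log^2n$. For example, when $s=1/n$, the best constant is $\exp(\Theta(\sqrt n))$. We know of no earlier bound of the form $\exp(o(n))$ in this case. The argument has three parts:
\begin{itemize}
\item {\bf annihilating filters}, which show that a rise in the signal level must occupy a definite amount of time,
\item {\bf a count over levels}, which deduces that the signal is moderate near a fixed proportion of the time instants, whatever its bandwidth, and
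\item {\bf filter banks}, which carry this bound to the ends of the window by treating bands with few frequencies and bands with many frequencies separately.
\end{itemize}

Section~\ref{back} reviews earlier work and states the two results that we quote. Section~\ref{main} gives the main theorem and its consequence for noisy signals. Section~\ref{exam} contains examples that provide lower bounds. The proofs are in Section~\ref{proofs}, and Section~\ref{conc} describes what remains open. Three auxiliary lemmas are proved in the Appendix.

\section{Background}
\label{back}

\subsection{Remez-type inequalities}

Let $\EE_n$ denote the set of functions
\[
p(t)=\sum_{j=1}^n c_je^{i\lambda_jt},\qquad c_j\in\mathbb C,\quad \lambda_j\in\R .
\]
Tur\'an \cite{turan} bounded such a function on an interval by its maximum on a subinterval. Nazarov \cite{naz93} replaced the subinterval by a measurable set, and Friedland \cite{fried} has recently given another proof of Nazarov's theorem. These bounds are exponential in $n$.

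Better bounds are available in several special situations. For \emph{integer} frequencies on a full period, Nazarov's complete version of Tur\'an's lemma \cite{naz00} gives the constant $\exp(O(ns))$ in the $L^2$ norm. That setting has neither endpoints nor colliding frequencies, and the same rate is false for $\EE_n$ on an interval. Borwein and Erd\'elyi \cite{be} prove pointwise Remez inequalities for sums of \emph{real} exponentials, which have at most $n-1$ real zeros and so cannot oscillate rapidly.

For $\EE_n$ itself, the inequalities of K\'os \cite{kos} and Erd\'elyi \cite{erd} give $\sup_{[0,1]}|p|\le Cn\|p\|_{L^2[0,1]}$, which handles erased sets of measure at most $c/n^2$. Chen and Price \cite{cp} bound the growth at distance $s$ from an observed interval with an exponent of order $sn^2\log n$. Zhang \cite{zhang} improves this exponent to the optimal order $n\sqrt s$. We use Zhang's estimate as Lemma~\ref{LZ} below.

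\subsection{Two theorems of Nazarov}

We write $|S|$ for Lebesgue measure and $\hat f(\xi)=\int f(x)e^{-i\xi x}dx$. The following theorems are the Tur\'an--Nazarov inequality and Nazarov's uncertainty principle.

\begin{Theorem}\label{TN}
\cite{naz93} There is a numerical constant $A\ge1$ such that, for every bounded interval $J$, every measurable $F\subset J$ with $|F|>0$, and every $q\in\EE_m$,
\[
\sup_J|q|\le\left(\frac{A|J|}{|F|}\right)^{m-1}\sup_F|q| .
\]
\end{Theorem}

\begin{Theorem}\label{UP}
\cite{naz93} There is a numerical constant $A'$ such that, if $S,\Sigma\subset\R$ have finite measure, $f\in L^2(\R)$, and $\hat f$ vanishes outside $\Sigma$, then
\[
\int_\R|f|^2\le A'e^{A'|S||\Sigma|}\int_{\R\setminus S}|f|^2 .
\]
\end{Theorem}

\section{Main Result}
\label{main}

\subsection{Preliminaries}

The class $\EE_n$ is invariant under affine changes of the time variable, so we work on $I=[0,1]$. For $0<s\le1/2$, define the Remez constant
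\[
R_n(s)=\sup\Big\{\sup_I|p|:\ p\in\EE_n,\ \big|\{t\in I:|p(t)|>1\}\big|\le s\Big\}.
\]
Equivalently, $R_n(s)$ is the least constant for which $\sup_I|p|\le R_n(s)\sup_E|p|$ holds for all $p\in\EE_n$ and all measurable $E\subset I$ with $|I\setminus E|\le s$. We also set
\[
\Phi(n,s)=n\sqrt s+ns\log n+\log^2n .
\]
The letters $C$ and $c$ denote positive numerical constants whose values may change from line to line.

\subsection{The Remez inequality for sums of sinusoids}

\begin{Theorem}\label{MAIN}
There is a numerical constant $C$ such that, for all $n\ge2$ and $0<s\le1/2$,
\begin{align}
\cosh\big(2(n-1)\sqrt s\big)\le R_n(s)\le\exp\big(C\,\Phi(n,s)\big). \label{mainineq}
\end{align}
In particular, if also $n^{-2}\log^4n\le s\le1/\log^2n$, then
\[
c\,n\sqrt s\le\log R_n(s)\le C\,n\sqrt s .
\]
\end{Theorem}

The lower bound is the classical Chebyshev example, recalled in Section~\ref{cheb}. The upper bound is proved in Section~\ref{proofmain}.

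In the stated range, the theorem shows that colliding frequencies and a single gap at one end of the window form the worst case, up to a constant in the exponent. Neither widely spread frequencies nor a scattered erased set can produce a larger order of growth.

Outside this range, we do not obtain the exact order. For $s>1/\log^2n$, Theorems~\ref{TN} and~\ref{MAIN} together give $\log R_n(s)\le C\min\{n,ns\log n\}$, which exceeds $n\sqrt s$ by a factor of at most $C\sqrt{\log n}$. For very small $s$, the term $\log^2n$ dominates. Section~\ref{indep} shows that some additive term of order at least $\log n$ is necessary.

\subsection{Noisy signals with missing data}

The observed values can also be measured in the mean square sense.

\begin{Corollary}\label{COR}
Let $n\ge2$, and let $E\subset I$ be measurable with $|I\setminus E|\le s\le1/4$. Then every $p\in\EE_n$ satisfies
\[
\sup_I|p|\le\exp\big(C\,\Phi(n,s)\big)\|p\|_{L^2(E)} .
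\]
Consequently, if $p,\tilde p\in\EE_n$ are both within $\eta$ of the same data in $L^2(E)$, then $\sup_I|p-\tilde p|\le\exp(C\Phi(n,s))\,\eta$.
\end{Corollary}

The corollary, which is proved in Section~\ref{proofcor}, applies to any estimator that returns a sum of $n$ sinusoids consistent with the data. The erased set may depend on the signal.

\section{Examples}
\label{exam}

\subsection{Colliding frequencies}
\label{cheb}

If $P$ is a polynomial of degree $n-1$, then $P((e^{i\delta t}-1)/(i\delta))$ belongs to $\EE_n$ and tends to $P(t)$ uniformly on $I$ as $\delta\to0$. Take for $P$ the Chebyshev polynomial $T_{n-1}$, rescaled to the interval $[0,1-s]$. This gives
\[
R_n(s)\ge T_{n-1}\Big(\frac{1+s}{1-s}\Big)=\cosh\Big((n-1)\log\frac{1+\sqrt s}{1-\sqrt s}\Big)\ge\cosh\big(2(n-1)\sqrt s\big).
\]

\subsection{Independent frequencies}
\label{indep}

Let $\lambda_1,\dots,\lambda_n$ be rationally independent, and let $p(t)=\sum_je^{iK\lambda_jt}$, so that $p(0)=n$. By the Kronecker--Weyl theorem, the distribution of $p$ on $I$ converges as $K\to\infty$ to that of a sum of $n$ independent uniform phases. By Hoeffding's inequality, this sum has modulus at least $\tau\sqrt n$ with probability at most $4e^{-\tau^2/4}$. Choosing $\tau=2\sqrt{\log(8/s)}$ and $K$ large, we get
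\[
R_n(s)\ge\frac12\sqrt{\frac{n}{\log(8/s)}} .
\]
At $s=n^{-2}$, the Remez constant for polynomials is bounded, while $\log R_n(s)\ge(\frac12-o(1))\log n$. Thus the polynomial inequality does not carry over to $\EE_n$ verbatim.

\section{Proofs}
\label{proofs}

\subsection{Auxiliary estimates}

We start with three lemmas, whose proofs are in the Appendix. The first says that a damped exponential sum that is small at the start cannot put nearly all of its energy on a small set.

\begin{Lemma}\label{LA}
Let $f(u)=\sum_{j=1}^nc_je^{z_ju}$ for $u\ge0$, where $\operatorname{Re}z_j<0$, and let $f(u)=0$ for $u<0$. For every $\delta>0$ and every bounded measurable $S\subset[0,\infty)$,
\[
\int_\R|f|^2\le C_0\,e^{C_0n|S|/\delta}\left(\int_0^\delta|f|^2+\int_{\R\setminus S}|f|^2\right),
\]
where $C_0\ge1$ is a numerical constant.
\end{Lemma}

The second is a form of the extrapolation bound of Zhang \cite{zhang}. A short proof is included for completeness.

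\begin{Lemma}\label{LZ}
There is a numerical constant $C_1\ge1$ such that, for every interval $J$ with $1/2\le|J|\le1$, every $q\in\EE_m$, and every $x\in\R$,
\[
|q(x)|\le C_1m^3\exp\big(C_1m\sqrt{\dist(x,J)}\big)\sup_J|q| .
\]
\end{Lemma}

The third supplies band-limited kernels and windows, by a classical construction of Ingham \cite{ing}.

\begin{Lemma}\label{LK}
Let $a>0$, $Q\ge a^{-1/2}$, and $V=27Q/\sqrt a$.
\begin{enumerate}
\item There is a symmetric probability measure on $[-V,V]$ whose characteristic function $\psi_{a,Q}$ satisfies $|\psi_{a,Q}(u)|\le e^{-Q\sqrt{|u|}}$ for $|u|\ge a$.
\item For every bounded interval $J$, there is an integrable function $w=w_{J,a,Q}$ with $0\le w\le1$ and $\hat w$ supported in $[-2V,2V]$, such that
\[
1-w(x)\le216\,e^{-Q\sqrt a}\ \text{ if }[x-a,x+a]\subset J,\qquad
w(x)\le216\,e^{-Q\sqrt{\dist(x,J)}}\ \text{ if }\dist(x,J)\ge a .
\]
\end{enumerate}
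\end{Lemma}

\subsection{Proof of Theorem \ref{MAIN}}
\label{proofmain}

Replacing $s$ by $\max\{s,n^{-2}\}$ changes $\Phi(n,s)$ by at most a constant factor. For $s>1/20$, the upper bound follows from Theorem~\ref{TN}. We may therefore assume that
\[
n^{-2}\le s\le1/20 .
\]
Fix $p\in\EE_n$ such that $B=\{t\in I:|p(t)|>1\}$ has measure at most $s$, and put $E=I\setminus B$. For $0\le a\le1/4$, define
\[
I_a=[a,1-a],\qquad\|q\|_a=\sup_{I_a}|q|,\qquad H(a)=\log\max\{1,\|p\|_a\},\qquad L=H(0).
\]
Our goal is to bound $L$. Theorem~\ref{TN} gives the preliminary bound $L\le n\log(2A)$.

Let $\eps\in(0,1)$ be a small numerical constant, to be chosen at the end. Constants written $C_\eps$ may depend on $\eps$, while $C$ and $c$ do not. We may assume that
\begin{align}
L\ge K_\eps\log n \label{Lbig}
\end{align}
for a sufficiently large constant $K_\eps$, since otherwise there is nothing to prove. In particular, $L\ge2$ and $\eps L\ge1$.

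In Section~\ref{s1} we bound $p$ near many points of $I$. Section~\ref{s2} sets up the decomposition into frequency bands. We then bound $H(1/10)$ in Section~\ref{s3} and move out to the endpoints in Section~\ref{s4}.

\subsubsection{Bounding the local energy at many points}
\label{s1}

For $t\in I_{1/4}$ and $\kappa>0$, define
\[
G_t(\kappa)=\log\left(\kappa\int_0^\infty e^{-\kappa u}\big(1+|p(t+u)|^2\big)\,du\right).
\]
If $0\le u\le1/4$, then $|p(t+u)|\le e^L$. If $u\ge1/4$, then $I$ and $t+u$ lie in an interval of length at most $5u$, and Theorem~\ref{TN} with $F=E$ gives $|p(t+u)|\le(10Au)^n\le e^{10Anu}$. Hence
\begin{align}
G_t(\kappa)\le\log(3+e^{2L})\le3L\qquad\text{for }\kappa\ge40An. \label{Gup}
\end{align}
Fix an integer $\gamma$ with $2^\gamma\ge20C_0$. Put $\kappa_j=2^jC_2n$ for $j\ge0$, where the numerical constant $C_2\ge40A$ is large enough that $(12L+2\gamma)/(C_2n)\le1/4$. Finally, define the level sets
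\[
B(\ell,z)=\big\{x\in B:\ \big|\log|p(x)|^2-\ell\big|\le z\big\}.
\]

\begin{Lemma}\label{LD}
Let $t\in I_{1/4}$ and $\ell\ge\gamma$. Suppose that the maximum of $2^j(G_t(\kappa_j)-\ell)$ over $j\ge0$ is positive and is attained at some $j\ge1$. For this $j$, put $y=G_t(\kappa_j)-\ell$. Then $0<y\le3L$, and there is $U\in(0,1/4]$ such that
\[
\frac1U\Big|[t,t+U]\cap B\big(\ell,\,C(1+y)+\log n\big)\Big|\ge\frac{c(1+y)}{n}.
\]
\end{Lemma}

\begin{proof}
The bound on $y$ follows from \eqref{Gup}. Let $P(u)=p(t+u/\kappa_j)$, and let $f(u)=P(u)e^{-u/2}$ for $u\ge0$ and $f(u)=0$ for $u<0$. Then
\[
\int|f|^2=e^{\ell+y}-1\ge\tfrac12e^{\ell+y}.
\]
By maximality, $G_t(\kappa_{j+k})\le\ell+2^{-k}y$ for every integer $k\ge-1$. Therefore
\begin{align}
\int_0^\infty e^{-2^ku}|P(u)|^2du\le2^{-k}\exp(\ell+2^{-k}y),\qquad k\ge-1. \label{lap}
\end{align}
Set
\[
\delta=2^{-\gamma}(1+y)/4,\qquad U'=4y+2\gamma,\qquad S=\{u\in[0,U']:|P(u)|^2>2^{-\gamma}e^\ell\}.
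\]
Using \eqref{lap} with $k=\gamma$ and with $k=-1$, and then the definition of $S$, we obtain
\begin{align*}
\int_0^\delta|f|^2&\le e^{2^\gamma\delta}\,2^{-\gamma}e^{\ell+y/2}\le2\cdot2^{-\gamma}e^{\ell+3y/4},\\
\int_{U'}^\infty|f|^2&\le e^{-U'/2}\cdot2e^{\ell+2y}\le2\cdot2^{-\gamma}e^\ell,\\
\int_{[0,U']\setminus S}|f|^2&\le2^{-\gamma}e^\ell .
\end{align*}
Lemma~\ref{LA} now gives
\[
\tfrac12e^{\ell+y}\le5C_0\,2^{-\gamma}e^{C_0n|S|/\delta}e^{\ell+3y/4}.
\]
By the choice of $\gamma$, it follows that $C_0n|S|/\delta\ge y/4+\log2\ge(1+y)/4$. Thus
\[
|S|\ge c_1(1+y)^2/n,\qquad c_1=2^{-\gamma}/(16C_0).
\]

Next we discard the points where $P$ is too large. Since $\int_0^{U'}|P|^2\le e^{U'}\int|f|^2\le e^{\ell+5y+2\gamma}$, the part of $S$ on which $|P|^2>(2n/c_1)e^{\ell+5y+2\gamma}$ has measure at most $c_1/(2n)\le|S|/2$. On the rest of $S$,
\[
0\le\ell-\gamma<\log|P|^2\le\ell+5y+2\gamma+\log(2n/c_1).
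\]
Put $U=U'/\kappa_j$. The choice of $C_2$ ensures that $U\le1/4$, so $[t,t+U]\subset I$. The remaining points of $S$ therefore correspond to points of $B(\ell,C(1+y)+\log n)$. Their relative measure in $[t,t+U]$ is at least $|S|/(2U')\ge c(1+y)/n$.
\end{proof}

The scale $U$ in this lemma may be arbitrarily small, and there is no bound on the number of scales that occur. For this reason we sum over the levels $\ell$ and not over the scales.

\begin{Proposition}\label{PT}
There are a number $\kappa$ with $n\le\kappa\le C_\eps n$, a number $0\le\ell_0\le C(1+ns\log n)$, and a set $T\subset I_{1/4}$ with $|T|\ge1/4$, such that
\[
\kappa\int_\R e^{-\kappa|u|}|p(t+u)|^2du\le2e^{\ell_0+\eps L}\qquad\text{for all }t\in T.
\]
\end{Proposition}

\begin{proof}
Let $j_0$ be the least integer with $2^{j_0}\eps>3$, and put $\kappa=\kappa_{j_0}$. For a number $\ell_0>\gamma$, let
\[
T_+=\{t\in E\cap I_{1/4}:\ G_t(\kappa)>\ell_0+\eps L\}.
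\]
Fix $t\in T_+$ and $\ell\in[\gamma,\ell_0]$. The sequence $2^j(G_t(\kappa_j)-\ell)$ is at most $3L$ at $j=0$ and exceeds $3L$ at $j=j_0$. It tends to $-\infty$, because $G_t(\kappa_j)\to\log(1+|p(t)|^2)\le\log2$. So Lemma~\ref{LD} applies.

Let $D$ be the power of two with $D\le1+y<2D$, so that $1\le D\le1+3L$. By the lemma, the uncentered maximal function of the indicator of $B(\ell,C(D+\log n))$ is at least $cD/n$ at $t$. The Hardy--Littlewood weak type inequality then gives
\[
|T_+|\le\sum_D\frac{Cn}{D}\,\big|B\big(\ell,C(D+\log n)\big)\big|\qquad\text{for every }\ell\in[\gamma,\ell_0],
\]
where the sum runs over the $O(\log n)$ powers of two in $[1,1+3L]$. By Fubini's theorem, $\int_\R|B(\ell,z)|\,d\ell\le2zs$. Integrating in $\ell$, we get
\begin{align}
(\ell_0-\gamma)|T_+|\le Cns\sum_D\Big(1+\frac{\log n}{D}\Big)\le C_3\,ns\log n . \label{logloss}
\end{align}
Choose $\ell_0=\gamma+10C_3ns\log n$. Then $|T_+|\le1/10$.

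The same argument applied to $p(1-t)$ bounds the integral over $u<0$ outside a second set of measure at most $1/10$. Remove both sets from $E\cap I_{1/4}$. What remains has measure at least $1/2-1/20-1/5=1/4$.
\end{proof}

\subsubsection{Splitting the signal into bands}
\label{s2}

Let $\psi$ be an integrable characteristic function of a probability measure $\mu$ on $[-V,V]$. The continuous functions
\[
\chi_\nu=\mathbf 1_{[(2\nu-1)V,(2\nu+1)V]}*\mu,\qquad\nu\in\mathbb Z,
\]
sum to one, and $\chi_\nu$ vanishes outside the open interval of length $4V$ centered at $2\nu V$. Moreover, $\chi_\nu$ is the Fourier transform of $\psi(u)e^{2i\nu Vu}\sin(Vu)/(\pi u)$. An exponential sum $q=\sum_jc_je^{i\lambda_jt}$ is thus the sum of its nonzero \emph{pieces}
\[
q_\nu(t)=\sum_j\chi_\nu(\lambda_j)c_je^{i\lambda_jt}.
\]
Each frequency of $q$ occurs in at most two pieces, the frequencies of each piece lie in an interval of length $4V$, and
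\begin{align}
|q_\nu(x)|\le V\int_\R|\psi(u)|\,|q(x-u)|\,du . \label{piece}
\end{align}

Suppose that $q$ has at most $m$ terms, where $m\ge1$, and that $|\psi|\le|\psi_{a,Q}|$ with
\[
Q=Q(m,a):=2C_1m+4L/\sqrt a .
\]
For $0\le\alpha\le1/4$ and $x\in I_\alpha$, Lemma~\ref{LZ} gives
\begin{align}
\int_{|u|>a}|\psi(u)|\,|q(x-u)|\,du\le C_1m^3\|q\|_\alpha\int_{|u|>a}e^{-Q\sqrt{|u|}/2}du\le Cm^3e^{-L}\|q\|_\alpha, \label{tail}
\end{align}
where we used $Q\sqrt a/4\ge L$ and $Q\ge1$. Combining this with \eqref{piece}, we have
\begin{align}
\|q_\nu\|_\beta\le CVm^3\big(\|q\|_{\beta-a}+e^{-L}\|q\|_\alpha\big)\qquad\text{for }\alpha+a\le\beta\le1/4 . \label{local}
\end{align}

Pieces with few terms will be estimated one at a time. The next lemma treats all the other pieces together.

\begin{Lemma}\label{LH}
Let $0<a\le1/60$ and $Y\ge1$. Suppose that $p=r+q_1+\dots+q_M$, where $M\le4n$ and $\|r\|_{2a}\le Y$. Suppose also that each $q_\nu$ has $m_\nu\le n$ terms, has its frequencies in an interval of length $\Delta_\nu$, and satisfies $\|q_\nu\|_{2a}\le e^{2L}$. Then
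\[
H(6a)\le\log Y+CsW+C\log n,\qquad\text{where }W=\sum_{\nu=1}^M\Big(\Delta_\nu+\frac{m_\nu}{\sqrt a}+\frac La\Big).
\]
\end{Lemma}

\begin{proof}
Let $w_\nu$ be the window of Lemma~\ref{LK} with parameters $I_{3a}$, $a$, and $Q(m_\nu,a)$. Put $F=\sum_\nu q_\nu w_\nu$. Outside $I_{2a}$, the decay of $w_\nu$ offsets the growth allowed by Lemma~\ref{LZ}, so $|q_\nu w_\nu|\le Cn^3e^{2L}$ on all of $\R$. On $I_{4a}$, we have $1-w_\nu\le216e^{-4L}$. Consequently,
\[
|F|\le Cn^4e^{2L}\ \text{ on }\R,\qquad|F-(p-r)|\le Cn\ \text{ on }I_{4a}.
\]
Now let $w$ be the window with parameters $I_{5a}$, $a$, and $4L/\sqrt a$. It satisfies $w\ge1/2$ on $I_{6a}$ and $\int_{\R\setminus I_{4a}}w^2\le Ce^{-4L}$. Put $f=Fw$. Since $|p|\le1$ on $I_{4a}\setminus B$,
\[
\int_{\R\setminus B}|f|^2\le(1+Y+Cn)^2+Cn^8\le Cn^8Y^2 .
\]
The Fourier transform of $q_\nu w_\nu w$ is supported in an interval of length at most $\Delta_\nu+C(m_\nu/\sqrt a+L/a)$. Hence $\hat f$ vanishes outside a set $\Sigma$ with $|\Sigma|\le CW$. Fourier inversion, the Cauchy--Schwarz inequality, and Theorem~\ref{UP} give
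\[
\sup_\R|f|^2\le|\Sigma|\int_\R|f|^2\le C|\Sigma|\,e^{A's|\Sigma|}\,n^8Y^2 .
\]
Finally, $|\Sigma|\le s^{-1}e^{s|\Sigma|}\le n^2e^{s|\Sigma|}$, and $|p|\le2|f|+Y+Cn$ on $I_{6a}$.
\end{proof}

\subsubsection{Bounding $H(1/10)$}
\label{s3}

Take $\kappa$, $\ell_0$, and $T$ from Proposition~\ref{PT}. Put $a=1/60$ and $b=\eps L/\kappa$, and split $p$ into pieces $p_\nu$ using
\[
\psi=\psi_{a,Q(n,a)}\cdot\psi_{b,L/\sqrt b}.
\]
This is the characteristic function of a probability measure on $[-V,V]$, with
\[
V=27Q(n,a)/\sqrt a+27L/b\le C_\eps n .
\]

Let $t\in T$. We estimate the integral in \eqref{piece} over three ranges that cover $\R$. For $|u|\le b$, the Cauchy--Schwarz inequality and Proposition~\ref{PT} give
\[
\int_{|u|\le b}|p(t-u)|\,du\le\big(4b\,\kappa^{-1}e^{\kappa b+\ell_0+\eps L}\big)^{1/2}\le Ce^{\ell_0+\eps L}.
\]
For $b<|u|\le a$, we have $|\psi(u)|\le e^{-L}$ and $|p(t-u)|\le e^L$, so this range contributes at most $1$. By \eqref{tail} with $\alpha=0$, the range $|u|>a$ contributes at most $Cn^3$. Therefore
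\[
\sup_T|p_\nu|\le C_\eps n^4e^{\ell_0+\eps L}.
\]

Let $r$ be the sum of the pieces that have at most $\eps L$ terms. There are at most $2n$ of them. Applying Theorem~\ref{TN} to each, with $F=T$, we obtain
\[
\|r\|_0\le C_\eps n^5(4A)^{\eps L}e^{\ell_0+\eps L}.
\]
There are at most $2n/(\eps L)$ other pieces. By \eqref{local} and \eqref{Lbig}, each of them satisfies $\|p_\nu\|_{2a}\le C_\eps n^4e^L\le e^{2L}$. Each contributes at most $C_\eps n$ to the quantity $W$ in Lemma~\ref{LH}. That lemma yields
\begin{align}
H(1/10)\le\ell_0+C\eps L+C_\eps\Big(\frac{sn^2}{L}+\log n\Big). \label{top}
\end{align}

\subsubsection{Bounding the growth toward the endpoints}
\label{s4}

Put $\sigma=(\eps L/n)^2$. Then $\sigma\ge n^{-2}$, and $\sigma\le1/120$ if $\eps$ is small enough.

\begin{Lemma}\label{LS}
Let $\sigma\le a\le1/120$ and $\rho=\sqrt{a/\sigma}$. Then
\[
H(6a)\le H(12a)+\rho^{-1/4}\Big(C\eps L+C_\eps\frac{sn^2}{L}\Big)+C_\eps\log n .
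\]
\end{Lemma}

\begin{proof}
We split the signal twice. The second splitting produces the factor $\rho^{-1/4}$. Define
\[
n'=n\rho^{-1/2},\qquad n''=n\rho^{-5/4}.
\]
Since $\sqrt a=\rho\eps L/n$ and $1\le\rho\le n$, we have $n'\ge1$ and
\begin{align}
\frac L{\sqrt a}=\frac n{\eps\rho}\le\frac{n'}\eps,\qquad n''\sqrt a=\eps L\rho^{-1/4},\qquad\frac n{\sqrt a}=\frac{n^2}{\eps L\rho}. \label{par}
\end{align}

First split $p$ using $\psi_{a,Q(n,a)}$, for which $V\le C_\eps n/\sqrt a\le C_\eps n^2$. By \eqref{local} with $\alpha=0$, every resulting piece $q$ satisfies
\begin{align}
\|q\|_a\le C_\eps n^5e^L,\qquad\|q\|_{13a}\le C_\eps n^5e^{H(12a)}. \label{first}
\end{align}
At most $2n/n'=2\rho^{1/2}$ of these pieces have more than $n'$ terms. We leave those intact.

Split each of the other pieces again, using $\psi_{a,Q(n',a)}$. By \eqref{par}, this kernel has $V\le C_\eps n'/\sqrt a$. By \eqref{first} and \eqref{local} with $\alpha=a$, every second-stage piece $\tilde q$ satisfies
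\begin{align}
\|\tilde q\|_{2a}\le C_\eps n^{10}e^L,\qquad\|\tilde q\|_{14a}\le C_\eps n^{10}e^{H(12a)}. \label{second}
\end{align}
The intact pieces and the second-stage pieces have at most $4n$ terms in total.

Let $r$ be the sum of the second-stage pieces with at most $n''$ terms. Apply Lemma~\ref{LZ} to each of them with $J=I_{14a}$. By \eqref{second} and \eqref{par},
\[
\|r\|_0\le C_\eps n^{14}\exp\big(H(12a)+C\eps L\rho^{-1/4}\big).
\]
At most $4n/n''=4\rho^{5/4}$ second-stage pieces remain. By \eqref{first}, \eqref{second}, and \eqref{Lbig}, these and the intact pieces are bounded by $e^{2L}$ on $I_{2a}$. So Lemma~\ref{LH} applies, with
\[
W\le C_\eps\Big(\rho^{1/2}\frac n{\sqrt a}+\rho^{5/4}\frac{n'}{\sqrt a}\Big)\le C_\eps\rho^{3/4}\frac n{\sqrt a}\le C_\eps\rho^{-1/4}\frac{n^2}L .
\]
This proves the claim.
\end{proof}

Now apply Lemma~\ref{LS} for each $a=2^{-k}/120$, $k\ge0$, that is at least $\sigma$. There are $O(\log n)$ such values. The corresponding values of $\rho$ are at least $1$ and form a geometric progression with ratio $\sqrt2$, so the sum of $\rho^{-1/4}$ is bounded by a numerical constant. If $a_*$ is the smallest value, then $a_*<2\sigma$, and Lemma~\ref{LZ} gives
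\[
L\le H(6a_*)+C_1n\sqrt{12\sigma}+C\log n\le H(6a_*)+C\eps L+C\log n .
\]
Adding these inequalities to \eqref{top}, we arrive at
\[
L\le\ell_0+C\eps L+C_\eps\Big(\frac{sn^2}L+\log^2n\Big).
\]
The constant $C$ does not depend on $\eps$, so we may fix $\eps$ with $C\eps\le1/2$. Either $L\le n\sqrt s$, or $sn^2/L\le n\sqrt s$. Since $\ell_0\le C(1+ns\log n)$, in both cases $L\le C\Phi(n,s)$. This proves \eqref{mainineq}.

If $n^{-2}\log^4n\le s\le1/\log^2n$, then $\Phi(n,s)\le3n\sqrt s$. Also, $n\sqrt s\ge\log^22$, so $\log\cosh(2(n-1)\sqrt s)\ge cn\sqrt s$. The second assertion of Theorem~\ref{MAIN} follows. \qed

\subsection{Proof of Corollary \ref{COR}}
\label{proofcor}

Let $s'=\max\{s,n^{-2}\}\le1/4$. By Chebyshev's inequality, the subset of $E$ on which $|p|>n\|p\|_{L^2(E)}$ has measure at most $n^{-2}$. Hence
\[
\sup_I|p|\le nR_n(2s')\|p\|_{L^2(E)},
\]
and $\Phi(n,2s')+\log n\le C\Phi(n,s)$. For the second statement, apply the first to $p-\tilde p\in\EE_{2n}$, and note that $\Phi(2n,s)\le C\Phi(n,s)$. \qed

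\section{Conclusion}
\label{conc}

Erasing a fraction $s$ of the record of a sum of $n$ sinusoids can hide growth by a factor $\exp(\Theta(n\sqrt s))$ and no more, provided that $n^{-2}\log^4n\le s\le1/\log^2n$. This holds for all real frequencies and all measurable erased sets.

Two losses remain. The term $ns\log n$ arises only in \eqref{logloss}. Removing the logarithm there would extend the sharp order up to $s=1/2$. The term $\log^2n$ comes from losing a power of $n$ at each application of Lemma~\ref{LS}. The examples in Section~\ref{exam} suggest that $R_n(s)\le n^Ce^{Cn\sqrt s}$ for all $s\le1/2$, but we have not proved this. The best constant in front of $n\sqrt s$ is also left open.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{LA}}

We use an orthonormal family of Prony-type annihilating filters. Two devices in the proof are due to Nazarov \cite{naz93}: localizing a spectrum through linear relations among translates, and averaging over the step of a lattice.

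Write $\eta=\int_0^\delta|f|^2$ and $\eta'=\int_{\R\setminus S}|f|^2$. Put $N=4n$ and $h_0=\delta/(2N)$, and fix $h\in[h_0,2h_0]$. The vectors $a\in\mathbb C^N$ such that
\[
\sum_{k=0}^{N-1}a_ke^{z_jkh}=0,\qquad j=1,\dots,n,
\]
form a subspace of dimension at least $3N/4$. Let $\{a^{(r)}\}$ be an orthonormal basis of this subspace, and define
\[
K(\theta)=\sum_r\Big|\sum_ka_k^{(r)}e^{ik\theta}\Big|^2 .
\]
By Bessel's inequality, $K\le N$, and the mean of $K$ is at least $3N/4$. Thus the periodic set $\Theta=\{K\ge N/2\}$ occupies at least half of each period.

For $x\ge0$, every sum $\sum_ka_k^{(r)}f(x+kh)$ vanishes. Plancherel's theorem and Bessel's inequality therefore give
\begin{align*}
\frac1{2\pi}\int_\R K(h\xi)|\hat f(\xi)|^2d\xi
&=\int_{-\infty}^0\sum_r\Big|\sum_ka_k^{(r)}f(x+kh)\Big|^2dx\\
&\le\sum_{k=0}^{N-1}\int_0^{kh}|f|^2\le N\eta .
\end{align*}
Let $g=f\mathbf 1_S$. Since $\int|f-g|^2=\eta'$, it follows that
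\begin{align}
\frac1{2\pi}\int_{h\xi\in\Theta}|\hat g(\xi)|^2d\xi\le4(\eta+\eta'). \label{gsmall}
\end{align}

Define $Z_x(\theta)=\sum_{k\in\mathbb Z}g(x+kh)e^{-ik\theta}$. This trigonometric polynomial has at most
\[
b_h(x)=\#\{k\in\mathbb Z:x+kh\in S\}
\]
terms. For every bounded Borel function $\phi$ of period $2\pi$,
\[
\frac1{2\pi}\int_\R\phi(h\xi)|\hat g(\xi)|^2d\xi=\int_0^h\frac1{2\pi}\int_0^{2\pi}\phi(\theta)|Z_x(\theta)|^2d\theta\,dx .
\]
Indeed, both sides define finite measures on the circle, and for $\phi(\theta)=e^{ik\theta}$ both equal $\int g(x+kh)\overline{g(x)}\,dx$.

Let $X=\frac1{2\pi}\int_{\Theta\cap[0,2\pi]}|Z_x|^2$. Then $|Z_x|^2\le4X$ on at least a quarter of $[0,2\pi]$, and Theorem~\ref{TN} gives
\[
\sum_k|g(x+kh)|^2\le\sup|Z_x|^2\le(4A)^{2b_h(x)}X .
\]
The function $b_h$ has period $h$. Taking $\phi=\mathbf 1_\Theta$ and using \eqref{gsmall}, we obtain
\begin{align}
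\int_\R|g(x)|^2(4A)^{-2b_h(x)}dx\le4(\eta+\eta'). \label{weighted}
\end{align}

It remains to average over $h$. For any $v>0$, the sum of $1/k$ over the integers $k\in[v/2,v]$ is at most $2$. Substituting $x'=x+kh$ in each term with $k\ne0$, we get
\[
\frac1{h_0}\int_{h_0}^{2h_0}b_h(x)\,dh\le1+\frac{2|S|}{h_0}=1+\frac{16n|S|}\delta .
\]
By Jensen's inequality, the average of \eqref{weighted} over $h$ implies
\[
\int|g|^2\le4(4A)^{2+32n|S|/\delta}(\eta+\eta').
\]
Since $\int|f|^2=\int|g|^2+\eta'$, the lemma follows. \qed

\subsection{Proof of Lemma \ref{LZ}}

After an affine change of variable, we may assume that $J=[0,1]$, $\sup_J|q|=1$, and $x=-d<0$. Write $q(t)=\sum_jc_je^{i\lambda_jt}$ with distinct $\lambda_j$. Theorem~\ref{TN} gives $|q(u)|\le(Au)^m$ for $u\ge1$, so $|q(u)|\le e^{Amu}$ for all $u\ge0$. With $\kappa=2Am$, the Laplace transform
\[
F(z)=\int_0^\infty q(u)e^{-zu}du=\sum_j\frac{c_j}{z-i\lambda_j}
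\]
therefore satisfies $|F|\le1$ for $\operatorname{Re}z\ge\kappa$. The rational function
\[
F(z)\prod_j\frac{z-i\lambda_j}{z-2\kappa-i\lambda_j}
\]
has no poles in $\operatorname{Re}z\le\kappa$, vanishes at infinity, and has modulus at most $1$ on the boundary line. By the maximum principle, its modulus is at most $1$ in this half-plane. Thus, whenever $z$ is at distance at least $r$ from every $i\lambda_j$,
\[
|F(z)|\le(1+2\kappa/r)^m\le e^{4Am^2/r}.
\]
Let $\Gamma$ be the boundary of the union of the discs of radius $r$ centered at the points $i\lambda_j$. Its length is at most $2\pi rm$, and $|\operatorname{Re}z|\le r$ on $\Gamma$. By the residue theorem,
\[
|q(-d)|=\Big|\frac1{2\pi i}\oint_\Gamma F(z)e^{-zd}dz\Big|\le mr\exp\Big(\frac{4Am^2}r+rd\Big).
\]
The choice $r=m/\sqrt{d+m^{-2}}\le m^2$ completes the proof. \qed

\subsection{Proof of Lemma \ref{LK}}

For $j\ge0$, put $a_j=2^ja$ and $r_j=\lceil Q\sqrt{2a_j}\rceil\le2Q\sqrt{2a_j}$. Take independent random variables, $r_j$ of which are uniform on $[-e/a_j,e/a_j]$ for each $j$. Their sum is symmetric and has absolute value at most
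\[
\sum_j\frac{er_j}{a_j}\le\frac{2\sqrt2\,e}{1-2^{-1/2}}\cdot\frac Q{\sqrt a}\le V .
\]
Its characteristic function is
\[
\psi(u)=\prod_j\Big(\frac{\sin(eu/a_j)}{eu/a_j}\Big)^{r_j}.
\]
If $a_j\le|u|\le2a_j$, then the $j$th factor has modulus at most $e^{-r_j}\le e^{-Q\sqrt{|u|}}$. This proves the first statement.

The function $\psi$ is real, and $\psi(u)\ge\cos1\ge1/2$ for $|u|\le1/V$. Hence $\int\psi^2\ge1/(2V)$. The probability density $\Psi=\psi^2/\int\psi^2$ has its Fourier transform supported in $[-2V,2V]$. For $d\ge a$, it satisfies
\[
\int_{|u|\ge d}\Psi\le4Ve^{-Q\sqrt d}\int_0^\infty e^{-Q\sqrt u}du=\frac{8V}{Q^2}e^{-Q\sqrt d}\le216\,e^{-Q\sqrt d}.
\]
The window $w=\mathbf 1_J*\Psi$ has the required properties. \qed

\end{document}
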